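\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks}

\setlist[enumerate]{label=\textnormal{({\roman*})},ref={\roman*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}

\title[The maximum escape rate by counting steps]{The maximum escape rate of rotor walk by counting steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan showed that every transient graph has an explicit rotor configuration
from which rotor walk escapes at the same rate as simple random walk.
We give a short, self-contained proof. The lower bound on the escape rate
is a double count. The upper bound, a theorem of Schramm that the original
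proof quotes, is an induction on a single inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Let $G=(V,E)$ be a connected, simple, locally finite graph with a
distinguished vertex $o$. For each vertex $x$, fix a cyclic permutation
$m_x$ of the directed edges leaving $x$. A \emph{rotor configuration} $\rho$
selects one of these edges, the \emph{rotor} $\rho(x)$, at every vertex.
A particle at $x$ makes a step of \emph{rotor walk} \cite{WLB96,PDDK96} by
replacing the rotor at $x$ with its image under $m_x$ and then crossing the
edge so obtained.

To measure the transience of this walk, put $n$ particles at $o$ and set the
rotors to $\rho$. The particles share the rotors and move in cyclic order,
one step per turn. A particle that comes back to $o$ stops there for good.
We write $I(\rho,n)$ for the number of particles that never come back, and
$\alpha_G$ for the probability that simple random walk from $o$ never comes
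back. A theorem of Schramm (see \cite[Theorem~10]{HP10} and
\cite[Section~2]{FGLP14}) says that every $\rho$ satisfies
\begin{equation}\label{equation: Schramm}
\limsup_{n\to\infty}\frac{I(\rho,n)}{n}\leq \alpha_G .
\end{equation}

Florescu, Ganguly, Levine, and Peres \cite{FGLP14} asked when this bound is
attained. Configurations attaining it were found on the binary tree
\cite{LL09}, on general trees \cite{AH11}, on $\Zb^d$ \cite{He14}, and on
transient vertex-transitive graphs \cite{Chan18}. Chan \cite{Chan20} then
gave the following construction, which works on every transient graph.

Let $\Gc(x)$ be the expected number of times that simple random walk from
$o$ visits $x$. For a directed edge $(x,y)$, write $(x,y_i):=m_x^i(x,y)$,
and define its \emph{weight} by
\begin{equation}\label{equation: weight}
w(x,y):=-\frac{1}{\deg(x)}\sum_{i=0}^{\deg(x)-1} i\,
\frac{\Gc(y_{i+1})}{\deg(y_{i+1})}.
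\end{equation}

\begin{theorem}[Chan \cite{Chan20}]\label{theorem: main}
Suppose that the connected, simple, locally finite graph $G$ is transient.
Let $\rho_{\min}$ be any rotor configuration in which, at each vertex $x$,
the rotor has the least weight among the edges leaving $x$. Then
\[
\lim_{n\to\infty}\frac{I(\rho_{\min},n)}{n}=\alpha_G .
\]
\end{theorem}

The proof in \cite{Chan20}, the only earlier one that we know of, has two
parts. The lower bound comes from a quantity built out of the particle
positions, the rotor weights, and the elapsed time, which is checked to be
invariant under each step. The upper bound is \eqref{equation: Schramm}.
Its proofs in \cite{HP10,FGLP14} approximate the experiment by experiments
in finite balls, and compare these using the abelian property of rotor walk.

In this note we get both bounds by counting the steps out of each vertex.
We need no invariant, no finite approximation, and no abelian property, and
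we quote no result about rotor walk. The argument also gives an explicit
estimate: if $T$ is the first return time of simple random walk to $o$, then
for all $n,r\geq1$,
\begin{equation}\label{equation: explicit}
n\,\alpha_G\ \leq\ I(\rho_{\min},n)\ \leq\ n\,\Pb(T>r)+r\deg(o).
\end{equation}

Several ingredients are borrowed. The weights and their increment formula
\eqref{equation: increment} are from \cite{Chan20}, and
Lemma~\ref{lemma: prefix} recognizes the choice of $\rho_{\min}$ as an
instance of the cycle lemma (cf.\ \cite{DM47}). The cancellation in our
double count is the one that underlies the invariants of
\cite[Proposition~13]{HP10} and \cite{Chan20}. On trees, a count of edge
crossings gives the same lower bound for rotors pointing to the root
\cite[Theorem~2(ii)]{AH11}. For the upper bound, the idea of comparing with
the first $r$ steps of random walk is Schramm's. We carry it out using the
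familiar fact that normalized exit counts are nearly harmonic; see
\cite[Lemma~5.1]{LP09} and \cite[Section~3]{FGLP14}. Another quantitative
form of \eqref{equation: Schramm} appears in \cite{Chan18}.

\section{Proof of Theorem~\ref{theorem: main}}

Write $P\varphi(x)$ for the average of a function $\varphi$ over the
neighbors of $x$. Let $f(x)$ be the probability that simple random walk from
$x$ ever visits $o$, time $0$ included. Then $f(o)=1$, and conditioning on
the first step gives
\begin{equation}\label{equation: harmonic}
f(x)-Pf(x)=
\begin{cases}
\alpha_G & \text{if } x=o,\\
0 & \text{if } x\neq o.
\end{cases}
\end{equation}

Let $x_k$ be the target of the edge $m_x^k(\rho_{\min}(x))$. Thus, starting
from $\rho_{\min}$, the $k$-th step out of $x$ goes to $x_k$. The hypothesis
of the theorem is used only through the following lemma.

\begin{lemma}\label{lemma: prefix}
For every vertex $x$ and every $N\geq0$,
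\[
f(x_1)+\dots+f(x_N)\leq N\,Pf(x).
\]
\end{lemma}

\begin{proof}
Simple random walk from $y$ visits $o$ on average $f(y)\Gc(o)$ times. By
reversibility, $\Gc(y)/\deg(y)=cf(y)$, where $c:=\Gc(o)/\deg(o)$ is positive
and finite. Put $d:=\deg(x)$. Since $x_{k+1},\dots,x_{k+d}$ are the
neighbors of $x$ and $x_{k+d}=x_k$, definition \eqref{equation: weight}
gives
\begin{equation}\label{equation: increment}
\begin{split}
w(x,x_k)-w(x,x_{k-1})
&=\frac cd\biggl(\,\sum_{i=0}^{d-1} i f(x_{k+i})
   -\sum_{i=1}^{d}(i-1)f(x_{k+i})\biggr)\\
&=c\,\bigl(Pf(x)-f(x_k)\bigr).
\end{split}
\end{equation}
Sum over $k=1,\dots,N$. The left side becomes $w(x,x_N)-w(x,x_0)$, which is
nonnegative because $(x,x_0)=\rho_{\min}(x)$ has the least weight.
\end{proof}

For the lower bound we add up the decrease of $f$ over all steps, first
particle by particle and then vertex by vertex.

\begin{proposition}\label{proposition: lower}
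For every $n\geq1$, we have $I(\rho_{\min},n)\geq n\,\alpha_G$.
\end{proposition}

\begin{proof}
Halt the experiment at a finite time by which every particle has moved and
every particle that will ever return has returned. Let $z_1,\dots,z_n$ be
the positions of the particles, and let $N(x)$ be the number of steps made
out of $x$. Note that $N(o)=n$. Then
\begin{align*}
I(\rho_{\min},n)\ \geq\ \sum_{j=1}^n\bigl(f(o)-f(z_j)\bigr)
\ &=\ \sum_{x\in V}\sum_{k=1}^{N(x)}\bigl(f(x)-f(x_k)\bigr)\\
&\geq\ \sum_{x\in V}N(x)\bigl(f(x)-Pf(x)\bigr)\ =\ n\,\alpha_G .
\end{align*}
The first inequality holds because a particle contributes $0$ if it has
returned and at most $1$ otherwise. The equality after it is the double
count, over finitely many steps. The last two relations are
Lemma~\ref{lemma: prefix} and \eqref{equation: harmonic}.
\end{proof}

For the upper bound we use only that each rotor shares its particles almost
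equally among the neighbors.

\begin{proposition}\label{proposition: upper}
For every rotor configuration $\rho$ and all $n,r\geq1$,
\[
I(\rho,n)\leq n\,\Pb(T>r)+r\deg(o).
\]
\end{proposition}

\begin{proof}
Run the experiment forever, and let $v(x)\in[0,\infty]$ be the total number
of steps out of $x$ divided by $\deg(x)$. In particular $v(o)=n/\deg(o)$.
A vertex $y$ sends at least $v(y)-1$ particles to each of its neighbors, so
there are at least $\deg(x)(Pv(x)-1)$ arrivals at $x$. Each arrival at
$x\neq o$ is followed by a step out of $x$, and there are $n-I(\rho,n)$
arrivals at $o$. Hence
\begin{align}
v(x)&\geq Pv(x)-1\qquad\text{for } x\neq o,\label{equation: away}\\
n-I(\rho,n)&\geq\deg(o)\bigl(Pv(o)-1\bigr).\label{equation: origin}
\end{align}

Let $f_s(x)$ be the probability that simple random walk from $x$ visits $o$
at one of the times $0,\dots,s$. We claim that
\begin{equation}\label{equation: induction}
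v(x)\geq v(o)f_s(x)-s\qquad\text{for all } x\in V \text{ and } s\geq0 .
\end{equation}
This is clear if $x=o$ or $s=0$. If it holds for $s$, then for $x\neq o$ we
get from \eqref{equation: away} that
\[
v(x)\geq v(o)Pf_s(x)-s-1=v(o)f_{s+1}(x)-(s+1),
\]
so the claim follows by induction. Now insert \eqref{equation: induction}
with $s=r-1$ into \eqref{equation: origin}. Since $Pf_{r-1}(o)=\Pb(T\leq r)$,
the result is $n-I(\rho,n)\geq n\,\Pb(T\leq r)-r\deg(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Propositions~\ref{proposition: lower} and~\ref{proposition: upper} together
are \eqref{equation: explicit}. Divide by $n$, let $n\to\infty$, and then
let $r\to\infty$, so that $\Pb(T>r)\to\alpha_G$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item How fast does the excess $I(\rho_{\min},n)-n\,\alpha_G$ grow on
$\Zb^d$ for $d\geq3$?

By \eqref{equation: explicit} it is nonnegative and $o(n)$ on every
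transient graph. For trees with all rotors pointing to the root, Angel and
Holroyd \cite[Theorems~4 and~5]{AH11} showed that the excess is at most
logarithmic on regular trees, while on a suitable tree it eventually exceeds
any prescribed $o(n)$ function.

\item Which escape rates can occur on a given graph, and how likely are
independent uniform rotors to attain the rate $\alpha_G$?

Both questions are from \cite{Chan20}, and our argument does not settle
them. Proposition~\ref{proposition: upper} applies to every configuration,
but the proof of Proposition~\ref{proposition: lower} needs the inequality
of Lemma~\ref{lemma: prefix} at every vertex that the particles leave.
\end{enumerate}

\end{document}
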